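\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{example}{Example}

\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Sym}{Sym}
\newcommand{\N}{\mathbb{N}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cO}{\mathcal{O}}
\renewcommand{\theta}{\vartheta}

\begin{document}

\title[Containments between Foulkes characters]{Containments between Foulkes characters and the generalized Foulkes Conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The generalized Foulkes Conjecture of Vessenes states that $s_{(c)}\circ s_{(d)}-s_{(a)}\circ s_{(b)}$ is Schur positive whenever $ab=cd$ and $a\le\min(c,d)$. It is the conjunction of Foulkes' Conjecture and the case $c\le d$. We prove the case $c \le d$ whenever $a$ divides $c$, and with no divisibility hypothesis whenever $c\ge a^3$. In prime power degree this reduces the generalized conjecture to the original one. We also prove the generalized conjecture when $a$ divides one of $c$ and $d$ and the other is at least $a^2$, and we give an analogue for twisted Foulkes characters. Each containment holds for all irreducible constituents and is realized by an explicit map.
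\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Let $a$, $b\in\N$. The symmetric group $S_{ab}$ permutes the set partitions of $\{1,\ldots,ab\}$ into $a$ blocks of size $b$. The character of this action is the \emph{Foulkes character} $\phi^{(b^a)}$. It corresponds to the plethysm $s_{(a)}\circ s_{(b)}$ and to the $\GL(E)$-module $\Sym^a(\Sym^b E)$, where $E$ is a complex vector space. No positive rule is known for its decomposition (see \cite[Problem~9]{Stanley}). One of the main reasons for wanting such a rule is to compare different Foulkes characters of the same symmetric group.

Write $\phi\le\psi$ if $\langle\phi,\chi^\lambda\rangle\le\langle\psi,\chi^\lambda\rangle$ for every irreducible character $\chi^\lambda$. Foulkes' Conjecture \cite{Foulkes} states that $\phi^{(b^a)}\le\phi^{(a^b)}$ whenever $a\le b$. In 2004 Vessenes \cite{Vessenes} proposed the following generalization.

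\begin{conjecture}[Generalized Foulkes Conjecture]\label{conj:V}
If $ab=cd$ and $a\le\min(c,d)$ then $\phi^{(b^a)}\le\phi^{(d^c)}$.
\end{conjecture}

This conjecture has two halves. One is Foulkes' Conjecture, which is the case $d=a$. The other is the case $a\le c\le d$, which says that the Foulkes characters of $S_n$ increase with the number of blocks until this number reaches $\sqrt n$. Together they give the whole, since when $c>d$ they give $\phi^{(b^a)}\le\phi^{(c^d)}\le\phi^{(d^c)}$.

The second half is difficult even for constituents $\chi^\lambda$ such that $\lambda$ has at most two parts. For these constituents, Conjecture~\ref{conj:V} was recently proved by Raicu, Sam, Weyman and Yang \cite{RSWY}, on the hypothesis that $a$ divides $c$ or $d$. Our two main results apply to every constituent.

\begin{theorem}\label{thm:main}
Let $ab=cd$ and suppose that $c\le d+2$. Then $\phi^{(b^a)}\le\phi^{(d^c)}$ in each of the following cases:
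\begin{itemize}
\item[(i)] $a$ divides $c$;
\item[(ii)] $c\ge a^3/\gcd(a,d)$.
\end{itemize}
\end{theorem}

\begin{theorem}\label{thm:square}
Let $ab=cd$. If $a$ divides one of $c$ and $d$, and the other is at least $a^2$, then $\phi^{(b^a)}\le\phi^{(d^c)}$.
\end{theorem}

If $ab$ is a prime power and $a\le c$ then $a$ divides $c$. So Theorem~\ref{thm:main}(i) proves the second half of Conjecture~\ref{conj:V} in full in every prime power degree.

Part (i) has an analogue for the twisted Foulkes characters studied by Paget and Wildon in \cite{PW}. For a partition $\nu$ of $a$, the character $\phi^{(b^a)}_\nu$ is obtained by inflating $\chi^\nu$ from $S_a$ to $S_b\wr S_a$ and then inducing to $S_{ab}$. It corresponds to $s_\nu\circ s_{(b)}$.

\begin{theorem}\label{thm:twisted}
Let $\nu$ be a partition of $a$ and let $k$, $d\in\N$. Let $\mu$ be the partition of $ka$ obtained by adding $(k-1)a$ to the first part of $\nu$. If $\mu_1\le d+1$ then
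\[ \phi^{((kd)^a)}_\nu\le\phi^{(d^{ka})}_\mu. \]
\end{theorem}

Here are some instances of the two main theorems.

\begin{example}
By Theorem~\ref{thm:main}(i) we have $\phi^{(8^3)}\le\phi^{(4^6)}$ and
\[ \phi^{(64^1)}\le\phi^{(32^2)}\le\phi^{(16^4)}\le\phi^{(8^8)}. \]
By Theorem~\ref{thm:square}, the character $\phi^{((9k)^3)}$ is contained in both $\phi^{(9^{3k})}$ and $\phi^{((3k)^9)}$, for every $k$. By Theorem~\ref{thm:main}(ii) we have $\phi^{(289^4)}\le\phi^{(34^{34})}$, although $4$ does not divide $34$.
\end{example}

To prove Theorem~\ref{thm:main}(i) we show that, if $ka\le d+2$, then no non-zero polynomial of degree $a$ vanishes on all $k$th powers of forms of degree $d$. The derivative of such a polynomial at $f^k$ vanishes on the multiples of $f^{k-1}$. The key step is a cancellation lemma, which removes this factor one copy of $f$ at a time. Its hypothesis does not involve the number of variables, and for this reason it controls all constituents at once.

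The proof of Theorem~\ref{thm:square} follows the scheme used in \cite{OAIquad} for the Foulkes--Howe map, with the theorem of \cite{RSWY} on binary forms as the input to its first step. Theorem~\ref{thm:main}(ii) is obtained by composing the maps from these two proofs. Theorems~\ref{thm:main}(i) and~\ref{thm:twisted} do not depend on \cite{RSWY}.

The paper is arranged as follows. Section~\ref{sec:background} surveys earlier work. The two maps are defined in Section~\ref{sec:maps} and the cancellation lemma is proved in Section~\ref{sec:cancel}. We prove Theorems~\ref{thm:main}(i) and~\ref{thm:twisted} in Section~\ref{sec:power}, Theorem~\ref{thm:square} in Section~\ref{sec:product} and Theorem~\ref{thm:main}(ii) in Section~\ref{sec:nondiv}. Section~\ref{sec:corollaries} gives corollaries on Conjecture~\ref{conj:V}, on incidence matrices and orbits of permutation groups, and on the equations satisfied by powers of forms.

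We remark that our results give no new case of Foulkes' Conjecture itself. The obstacle is described in Section~\ref{subsec:equations}.

\section{Background on Foulkes' Conjecture}\label{sec:background}

The containment $\phi^{(b^a)}\le\phi^{(a^b)}$ for $a\le b$ is known in the following cases:
\begin{itemize}
\item[(i)] $a=2$ and $a=3$; see Thrall \cite{Thrall} and Dent and Siemons \cite{DS},
\item[(ii)] $a=4$ and $a=5$; these combine McKay's propagation theorem \cite{McKay} with the computations in \cite{MN} and \cite{CIM},
\item[(iii)] $a=6$; see the preprint \cite{OAIsix},
\item[(iv)] $a+b\le 19$; see Evseev, Paget and Wildon \cite{EPW},
\item[(v)] $b\ge a(a-1)$; see the preprint \cite{OAIquad}, which sharpens the asymptotic theorem of Brion \cite{Brion}.
\end{itemize}
For constituents labelled by partitions with at most two parts it holds with equality, by Hermite reciprocity.

Much less is known about Conjecture~\ref{conj:V}. Vessenes \cite{Vessenes} proved it for $a=2$, and showed that when $a=3$ every constituent of $\phi^{(b^a)}$ appears in $\phi^{(d^c)}$. Abdesselam and Chipalkatti \cite{AC} introduced the map that we call the product map in Section~\ref{subsec:product}, and determined its rank for products of two linear forms.

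The closest earlier work is \cite{RSWY}, where the map that we call the power map is shown to have maximal rank when $\dim E=2$. Gangl, Guti\'errez and Szwej \cite{GGS} identified its dual with a plethystic substitution, and proposed extending it to more variables as an approach to Foulkes' Conjecture when $a$ divides $b$. The notes \cite{OG} indicate that the injectivity statement of \cite{RSWY} extends to any number of variables by restriction to binary forms. We do not know how to make this reduction, since restriction to two variables loses every constituent labelled by a partition with three or more parts. We use \cite{RSWY} only for binary forms.

\section{Polynomial functions and plethysm}\label{sec:maps}

In this section we realize the duals of our modules as spaces of polynomial functions, and define two maps between them by substitution.

\subsection{The model}\label{subsec:model}
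Let $E$ be a finite-dimensional complex vector space of dimension at least $2$, and let $A_m=\Sym^m E$. We call the elements of $A_m$ \emph{forms} of degree $m$. Products and powers of forms are taken in the polynomial ring $\bigoplus_m A_m$.

\begin{definition}
Let $W$ be a finite-dimensional complex vector space and let $\nu$ be a partition with $r$ parts. Let $\cP_\nu(W)$ be the space of polynomial functions $T(w_1,\ldots,w_r)$ on $W^r$ such that
\begin{itemize}
\item[(i)] $T$ is homogeneous of degree $\nu_i$ in $w_i$ for each $i$;
\item[(ii)] $T$ is unchanged when $w_j$ is replaced by $w_j+tw_i$, for $i<j$ and $t\in\C$.
\end{itemize}
We write $\cP_a(W)$ for the space of homogeneous polynomial functions of degree $a\ge0$ on $W$. Thus $\cP_{(a)}(W)=\cP_a(W)$.
\end{definition}

Conditions (i) and (ii) say that $T$ is a highest weight vector of weight $\nu$ for the action of $\GL_r$ on the polynomial functions on $W^r$. By $(\GL_n,\GL_m)$-duality \cite{Howe}, $\cP_\nu(W)$ is therefore the dual of $\Delta^\nu(W)$, where $\Delta^\nu$ is the Schur functor for $\nu$.

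The module $\Delta^\nu(A_b)$ has formal character $s_\nu\circ s_{(b)}$, and this symmetric function is the image of $\phi^{(b^a)}_\nu$ under the characteristic map (see \cite[I, \S8 and Appendix~A]{Macdonald}). Hence, by complete reducibility, to prove that $\phi^{(b^a)}_\nu\le\phi^{(d^c)}_\mu$ it suffices to find an injective $\GL(E)$-homomorphism
\[ \cP_\nu(A_b)\longrightarrow\cP_\mu(A_d) \]
for some $E$ with $\dim E\ge ab$. The maps we use will be injective for every $E$.

\subsection{The power map}\label{subsec:power}
Let $\nu$ be a partition of $a$ with $r$ parts, let $k$, $d\in\N$, and let $\mu=(\nu_1+(k-1)a,\nu_2,\ldots,\nu_r)$. For $T\in\cP_\nu(A_{kd})$ and $f_1,\ldots,f_r\in A_d$, set
\[ (\theta T)(f_1,\ldots,f_r)=T(f_1^k,\,f_1^{k-1}f_2,\,\ldots,\,f_1^{k-1}f_r). \]
This has degree $k\nu_1+(k-1)(a-\nu_1)=\mu_1$ in $f_1$, and degree $\nu_i$ in $f_i$ for $i\ge2$. If $i<j$ then replacing $f_j$ by $f_j+tf_i$ adds $t$ times the $i$th argument of $T$ to its $j$th argument, and changes no other argument. We have therefore defined a $\GL(E)$-homomorphism
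\[ \theta:\cP_\nu(A_{kd})\longrightarrow\cP_\mu(A_d), \]
which we call the \emph{power map}. When $\nu=(a)$ it is the map $\cP_a(A_{kd})\to\cP_{ka}(A_d)$ given by $(\theta T)(f)=T(f^k)$.

\subsection{The product map}\label{subsec:product}
Let $T\in\cP_a(A_{kc})$. The function
\[ (x_1,\ldots,x_c)\longmapsto T(x_1^k\cdots x_c^k) \]
on $E^c$ is symmetric, and homogeneous of degree $ka$ in each $x_i$. A homogeneous polynomial of degree $ka$ in $x\in E$ is, in a unique way, a linear function of $x^{ka}\in A_{ka}$. So there is a unique symmetric $c$-linear form $U$ on $A_{ka}$ such that
\[ U(x_1^{ka},\ldots,x_c^{ka})=T(x_1^k\cdots x_c^k). \]
Identifying symmetric $c$-linear forms with homogeneous polynomials of degree $c$, we obtain a $\GL(E)$-homomorphism
\[ \pi:\cP_a(A_{kc})\longrightarrow\cP_c(A_{ka}), \]
which we call the \emph{product map}. Its kernel consists of those $T$ that vanish on every form $x_1^k\cdots x_c^k$. When $k=1$ it is the Foulkes--Howe map.

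\subsection{Derivatives and polarization}\label{subsec:derivatives}
For $T\in\cP_a(W)$ with $a\ge1$, and $w$, $u\in W$, let $T'(w;u)$ be the coefficient of $t$ in $T(w+tu)$. This is homogeneous of degree $a-1$ in $w$ and linear in $u$. Since $T'(w;w)=aT(w)$, if $T'=0$ then $T=0$.

The \emph{polarization} of $T$ is the symmetric $a$-linear form $\widetilde T$ on $W$ such that $\widetilde T(w,\ldots,w)=T(w)$. If $L$ is a linear map into $W$ and $T(Lg)=0$ for all $g$, then $\widetilde T(Lg_1,\ldots,Lg_a)=0$ for all $g_1,\ldots,g_a$. We shall use this when $L$ is multiplication by a fixed form.

\section{The cancellation lemma and an example}\label{sec:cancel}

\subsection{Regularity}
Let $X$ be the projective space such that $H^0(X,\cO(m))=A_m$ for $m\ge0$. A vector bundle $\mathcal F$ on $X$ is \emph{$m$-regular} if $H^i(X,\mathcal F(m-i))=0$ for all $i>0$. We need two standard facts (see \cite[Theorem~1.8.3 and Proposition~1.8.9]{Laz}):
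\begin{itemize}
\item[(R1)] an $m$-regular bundle is $(m+1)$-regular;
\item[(R2)] the tensor product of an $m$-regular bundle and an $m'$-regular bundle is $(m+m')$-regular.
\end{itemize}

Fix $d\in\N$. Let $M$ be the vector bundle defined by the exact sequence
\begin{equation}\label{eq:M}
0\longrightarrow M\longrightarrow A_d\otimes\cO\stackrel{\mathrm{ev}}{\longrightarrow}\cO(d)\longrightarrow0.
\end{equation}
The next lemma is familiar from the theory of syzygies, where such kernel bundles are a basic tool (see, for example, \cite{EL}).

\begin{lemma}\label{lemma:vanishing}
If $0\le N\le e$ then $H^1\bigl(X,(\Sym^{N+1}M)(e)\bigr)=0$.
\end{lemma}

\begin{proof}
The map $\mathrm{ev}$ is an isomorphism on global sections and $H^1(\cO)=0$. Hence $H^1(M)=0$. For $2\le i\le\dim X$, the sequence \eqref{eq:M} gives an exact sequence
\[ H^{i-1}\bigl(\cO(d+1-i)\bigr)\longrightarrow H^i\bigl(M(1-i)\bigr)\longrightarrow A_d\otimes H^i\bigl(\cO(1-i)\bigr) \]
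whose outer terms are zero. Therefore $M$ is $1$-regular. By (R2), $M^{\otimes(N+1)}$ is $(N+1)$-regular, and so is its direct summand $\Sym^{N+1}M$. By (R1), this summand is $(e+1)$-regular, which gives the lemma.
\end{proof}

\subsection{Cancellation}

\begin{lemma}[Cancellation]\label{lemma:cancel}
Let $d\in\N$ and $0\le N\le e$. Let $H(f;u)$ be a polynomial function that is homogeneous of degree $N$ in $f\in A_d$ and linear in $u\in A_{d+e}$. If $H(f;fg)=0$ for all $f\in A_d$ and $g\in A_e$, then $H=0$.
\end{lemma}

\begin{proof}
For $f\in A_d$, write $f^{[j]}$ for the $j$th power of $f$ in $\Sym^j(A_d)$, to distinguish it from the form $f^j\in A_{jd}$. Consider the sequence of vector bundles
\begin{equation}\label{eq:Sym}
0\to\Sym^{N+1}M\to\Sym^{N+1}(A_d)\otimes\cO\stackrel{\delta}{\longrightarrow}\Sym^N(A_d)\otimes\cO(d)\to0,
\end{equation}
where $\delta$ is the derivation extending $\mathrm{ev}$. At a point $p\in X$, choose a basis $z_0,z_1,\ldots,z_s$ of $A_d$ such that $z_1,\ldots,z_s$ is a basis of the fibre of $M$. On the fibres at $p$, the map $\delta$ is a non-zero multiple of $\partial/\partial z_0$. This operator is surjective, and its kernel consists of the polynomials in $z_1,\ldots,z_s$. Hence \eqref{eq:Sym} is exact.

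Twist \eqref{eq:Sym} by $\cO(e)$ and take global sections. By Lemma~\ref{lemma:vanishing}, the resulting map
\begin{equation}\label{eq:onto}
\Sym^{N+1}(A_d)\otimes A_e\longrightarrow\Sym^N(A_d)\otimes A_{d+e}
\end{equation}
is surjective. Its domain is spanned by the tensors $f^{[N+1]}\otimes g$, and it sends such a tensor to $(N+1)f^{[N]}\otimes fg$. Therefore its codomain is spanned by the tensors $f^{[N]}\otimes fg$.

There is a linear functional $h$ on the codomain such that $h(f^{[N]}\otimes u)=H(f;u)$. By hypothesis $h$ vanishes on the spanning set just found. So $h=0$, and hence $H=0$.
\end{proof}

When $d=1$ this lemma is the injectivity of an $\mathfrak{sl}_2$ lowering operator on a space of positive weight. That case is the tool used in \cite{Ikenmeyer} and \cite{OAIquad}. What matters here is that the same inequality $N\le e$ suffices for every $d$. We shall apply the lemma in the following iterated form.

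\begin{corollary}\label{cor:cancel}
Let $d\in\N$ and let $N$, $q$, $j_1,\ldots,j_q$, $e_1,\ldots,e_q$ be non-negative integers such that
\begin{equation}\label{eq:budget}
N+j_1+\cdots+j_q\le e_i+1\quad\text{for each $i$.}
\end{equation}
Let $H(f;u_1,\ldots,u_q)$ be a polynomial function that is homogeneous of degree $N$ in $f\in A_d$ and linear in each $u_i\in A_{j_id+e_i}$. If
\[ H(f;f^{j_1}g_1,\ldots,f^{j_q}g_q)=0 \]
for all $f\in A_d$ and all $g_i\in A_{e_i}$, then $H=0$.
\end{corollary}

\begin{proof}
We work by induction on $j_1+\cdots+j_q$. If this sum is zero then the hypothesis is the conclusion. Otherwise we may suppose that $j_1\ge1$. Fix $g_2,\ldots,g_q$, and for $u\in A_{d+e_1}$ set
\[ K(f;u)=H(f;f^{j_1-1}u,f^{j_2}g_2,\ldots,f^{j_q}g_q). \]
Then $K$ is homogeneous of degree $N+j_1+\cdots+j_q-1\le e_1$ in $f$, and $K(f;fg)=0$ for all $g\in A_{e_1}$. By Lemma~\ref{lemma:cancel}, $K=0$. So $H$ satisfies the vanishing hypothesis with $(j_1,e_1)$ replaced by $(j_1-1,e_1+d)$. This replacement preserves \eqref{eq:budget}, and so $H=0$ by induction.
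\end{proof}

\subsection{Example}\label{subsec:ex}
This example shows how the lemma is used, and why its inequality is needed. Let $E$ have basis $x$, $y$. The discriminant
\[ T(p_0x^2+p_1xy+p_2y^2)=p_1^2-4p_0p_2 \]
vanishes on the square of each linear form $f=\alpha x+\beta y$. Differentiating the identity $T(f^2)=0$ shows that $H(f;u)=T'(f^2;u)$ satisfies $H(f;fg)=0$ for all $g\in A_1$. Here $N=2$ and $e=1$, so Lemma~\ref{lemma:cancel} does not apply. Indeed $H(f;u)=-4u(\beta,-\alpha)$ is non-zero.

Now let $E$ be arbitrary, and suppose that $T\in\cP_2(A_4)$ vanishes on the square of each quadratic form. Again $H(f;u)=T'(f^2;u)$ has degree $N=2$ in $f$, but this time $e=2$. The lemma gives $T'(f^2;u)=0$ for all $f$ and $u$. Since $T'$ is bilinear and the squares span $A_4$, it follows that $T=0$. Thus $\phi^{(4^2)}\le\phi^{(2^4)}$.

\section{Proof of Theorems~\ref{thm:main}(i) and~\ref{thm:twisted}}\label{sec:power}

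We show that the power map is injective, starting with the untwisted case.

\begin{proposition}\label{prop:power}
Let $k$, $d\in\N$ and $a\ge0$ satisfy $ka\le d+2$. If $T\in\cP_a(A_{kd})$ and $T(f^k)=0$ for all $f\in A_d$, then $T=0$.
\end{proposition}

\begin{proof}
We work by induction on $a$, keeping $k$ and $d$ fixed. If $a=0$ then $T$ is constant, and so $T=0$. Let $a\ge1$. Taking the coefficient of $t$ in the identity $T\bigl((f+tg)^k\bigr)=0$ gives
\[ T'(f^k;f^{k-1}g)=0\quad\text{for all $f$, $g\in A_d$.} \]
The function $H(f;u)=T'(f^k;u)$ has degree $N=k(a-1)$ in $f$. We apply Corollary~\ref{cor:cancel} to $H$, taking $q=1$, $j_1=k-1$ and $e_1=d$. Condition \eqref{eq:budget} holds because
\[ k(a-1)+(k-1)=ka-1\le d+1. \]
Therefore $T'(f^k;u)=0$ for all $f\in A_d$ and all $u\in A_{kd}$.

For each fixed $u$, the polynomial $T'(\,\cdot\,;u)\in\cP_{a-1}(A_{kd})$ thus vanishes on all $k$th powers. By induction it is zero. Hence $T'=0$, and so $T=0$.
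\end{proof}

We can now prove Theorem~\ref{thm:main}(i). Write $c=ka$, so that $b=kd$. By hypothesis $ka\le d+2$. By Proposition~\ref{prop:power}, the power map $\cP_a(A_b)\to\cP_c(A_d)$ is injective. It follows from Section~\ref{subsec:model} that $\phi^{(b^a)}\le\phi^{(d^c)}$.

In the same way, Theorem~\ref{thm:twisted} follows from the next proposition.

\begin{proposition}\label{prop:twisted}
Let $\nu$, $\mu$, $k$ and $d$ be as in Theorem~\ref{thm:twisted}, with $\mu_1\le d+1$. Then $\theta:\cP_\nu(A_{kd})\to\cP_\mu(A_d)$ is injective.
\end{proposition}

\begin{proof}
Suppose that $\theta T=0$. Let $q=a-\nu_1$. Polarizing $T(w_1,\ldots,w_r)$ in each of $w_2,\ldots,w_r$ gives a function $U(w;u_1,\ldots,u_q)$ that is homogeneous of degree $\nu_1$ in $w$ and linear in each $u_i$. It suffices to show that $U=0$.

For fixed $f\in A_d$, the map $g\mapsto f^{k-1}g$ is linear. So, by Section~\ref{subsec:derivatives}, the identity $\theta T=0$ gives
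\[ U(f^k;f^{k-1}g_1,\ldots,f^{k-1}g_q)=0\quad\text{for all $f,g_1,\ldots,g_q\in A_d$.} \]
We apply Corollary~\ref{cor:cancel} to $U(f^k;u_1,\ldots,u_q)$, taking $N=k\nu_1$, $j_i=k-1$ and $e_i=d$. Condition \eqref{eq:budget} holds because
\[ k\nu_1+(k-1)q=\mu_1\le d+1. \]
Therefore $U(f^k;u_1,\ldots,u_q)=0$ for all $f$ and all $u_1,\ldots,u_q$.

For fixed $u_1,\ldots,u_q$, the function $U(\,\cdot\,;u_1,\ldots,u_q)$ is thus an element of $\cP_{\nu_1}(A_{kd})$ vanishing on all $k$th powers. Since $k\nu_1\le\mu_1\le d+1$, it is zero by Proposition~\ref{prop:power}.
\end{proof}

\section{Proof of Theorem~\ref{thm:square}}\label{sec:product}

The bound in Proposition~\ref{prop:power} grows with $k$. To obtain a bound independent of $k$ we use the following theorem of Raicu, Sam, Weyman and Yang. (It is trivial when $k=1$ or $m=1$.)

\begin{theorem}[{\cite[Theorem~1.4]{RSWY}}]\label{thm:RSWY}
Let $k$, $m\in\N$. Suppose that a homogeneous polynomial function of degree at most $m$ on $\Sym^{km}\C^2$ vanishes on $f^k$ for every $f\in\Sym^m\C^2$. Then it is zero.
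\end{theorem}

The four steps in the next proof are those of the argument in \cite{OAIquad}, which treats $k=1$ under the slightly weaker hypothesis $c\ge a(a-1)$. When $k=1$, the first step needs only the factorization of binary forms into linear factors. For general $k$ it needs Theorem~\ref{thm:RSWY}. In the later steps $k$ cancels from the degree comparisons.

\begin{proposition}\label{prop:product}
Let $k\in\N$, let $a\ge0$ and let $c\ge a^2$. If $T\in\cP_a(A_{kc})$ and $T(x_1^k\cdots x_c^k)=0$ for all $x_1,\ldots,x_c\in E$, then $T=0$.
\end{proposition}

\begin{proof}
We work by induction on $a$, the case $a=0$ being clear. Let $a\ge1$ and set $m=c-a$. Thus $m\ge a(a-1)$. Given $y_1,\ldots,y_m\in E$, we write $Y=y_1^k\cdots y_m^k$.

\smallskip
\emph{Step 1.} Fix $x$, $z$, $y_1,\ldots,y_m\in E$. For a binary form $B$ of degree $ka$, let $B(x,z)\in A_{ka}$ be the result of substituting $x$ and $z$ for its two variables. The function
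\[ B\longmapsto T\bigl(B(x,z)Y\bigr) \]
is a homogeneous polynomial of degree $a$. If $B$ is the $k$th power of a binary form of degree $a$, then $B(x,z)Y$ is the $k$th power of a product of $c$ elements of $E$, and so the function vanishes at $B$. By Theorem~\ref{thm:RSWY} it vanishes identically.

In particular $T\bigl((x^{ka}+tz^{ka})Y\bigr)=0$ for all $t$. We take the coefficient of $t$. Since the powers $z^{ka}$ span $A_{ka}$, we obtain
\begin{equation}\label{eq:step1}
T'(x^{ka}Y;gY)=0\quad\text{for all $g\in A_{ka}$.}
\end{equation}

\smallskip
\emph{Step 2.} We claim that, for $0\le i\le m$ and all $x,y_1,\ldots,y_m\in E$,
\begin{equation}\label{eq:step2}
T'(x^{ka}Y;\,g\,y_{i+1}^k\cdots y_m^k)=0\quad\text{for all $g\in A_{k(a+i)}$.}
\end{equation}
When $i=0$ this is \eqref{eq:step1}. Let $i\ge1$ and suppose that it holds for $i-1$. Fix $x$ and all $y_j$ with $j\ne i$. For $u\in A_{k(a+i)}$ set
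\[ H(y_i;u)=T'(x^{ka}Y;\,u\,y_{i+1}^k\cdots y_m^k). \]
This has degree $N=k(a-1)$ in $y_i\in A_1$, and $H(y_i;y_i^kg)=0$ for all $g\in A_{k(a+i-1)}$. We apply Corollary~\ref{cor:cancel}, taking $d=1$, $q=1$, $j_1=k$ and $e_1=k(a+i-1)$. Condition \eqref{eq:budget} holds because $N+j_1=ka\le e_1$. Hence $H=0$, which is \eqref{eq:step2} for $i$.

Taking $i=m$ gives $T'(x^{ka}Y;u)=0$ for all $u\in A_{kc}$.

\smallskip
\emph{Step 3.} Fix $x$ and $u$. By Step~2, the element $g\mapsto T'(x^{ka}g;u)$ of $\cP_{a-1}(A_{km})$ vanishes on every form $y_1^k\cdots y_m^k$. Since $m\ge(a-1)^2$, it is zero by induction.

\smallskip
\emph{Step 4.} Fix $u$, and let $U$ be the polarization of $T'(\,\cdot\,;u)$. By Step~3 and Section~\ref{subsec:derivatives},
\[ U(x^{ka}g_1,\ldots,x^{ka}g_{a-1})=0 \]
for all $x\in E$ and all $g_1,\ldots,g_{a-1}\in A_{km}$. We apply Corollary~\ref{cor:cancel} to $U$, taking $d=1$, $N=0$, $q=a-1$, $j_i=ka$ and $e_i=km$. Condition \eqref{eq:budget} holds because $ka(a-1)\le km$. Hence $U=0$. Since $u$ was arbitrary, $T'=0$, and so $T=0$.
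\end{proof}

We now deduce Theorem~\ref{thm:square}. Suppose first that $d=ka$ and $c\ge a^2$. Then $b=kc$, and Proposition~\ref{prop:product} says that the product map $\cP_a(A_b)\to\cP_c(A_d)$ is injective.

Suppose instead that $c=ka$ and $d\ge a^2$. Then $b=kd$. An element $T$ of the kernel of the power map $\cP_a(A_b)\to\cP_c(A_d)$ vanishes on $f^k$ for every $f\in A_d$, and so on every form $x_1^k\cdots x_d^k$. By Proposition~\ref{prop:product}, applied with $d$ in place of $c$, we have $T=0$.

In both cases Section~\ref{subsec:model} gives $\phi^{(b^a)}\le\phi^{(d^c)}$, as required.

\section{Proof of Theorem~\ref{thm:main}(ii)}\label{sec:nondiv}

If $a$ divides neither $c$ nor $d$ then neither of our maps goes from $\cP_a(A_b)$ to $\cP_c(A_d)$. There is, however, always an intermediate factorization of $ab$ through which they can be composed.

Let $j=a/\gcd(a,d)$. Since $a$ divides $cd$, and $j$ is coprime to $d/\gcd(a,d)$, we see that $j$ divides $c$. Set
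\[ c_1=c/j,\qquad d_1=jd. \]
Then $c_1d_1=ab$ and $a$ divides $d_1$. The hypothesis $c\ge a^3/\gcd(a,d)$ says that $c_1\ge a^2$. So Theorem~\ref{thm:square} gives $\phi^{(b^a)}\le\phi^{(d_1^{c_1})}$. Since $c_1$ divides $c$ and $c\le d+2$, Theorem~\ref{thm:main}(i) gives $\phi^{(d_1^{c_1})}\le\phi^{(d^c)}$. This completes the proof. The injection realizing the containment is the composite
\[ \cP_a(A_b)\stackrel{\pi}{\longrightarrow}\cP_{c_1}(A_{d_1})\stackrel{\theta}{\longrightarrow}\cP_c(A_d). \]

\section{Corollaries}\label{sec:corollaries}

\subsection{Reduction to Foulkes' Conjecture}
Conjecture~\ref{conj:V} makes two assertions for each unordered factorization $ab=cd$. By Foulkes' Conjecture, the one with fewer blocks should be the stronger, and this is the one given by Theorem~\ref{thm:main}.

\begin{corollary}\label{cor:reduction}
Let $ab=cd$ with $c\le d$. Suppose that $a$ divides $c$ or that $c\ge a^3$. If Foulkes' Conjecture holds for the pair $(c,d)$ then
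\[ \phi^{(b^a)}\le\phi^{(d^c)}\le\phi^{(c^d)}. \]
In particular, both containments hold if $c\le6$ or $d\ge c(c-1)$.
\end{corollary}

\begin{proof}
The first containment is Theorem~\ref{thm:main} and the second is the hypothesis. The final claim follows from the results listed in Section~\ref{sec:background}.
\end{proof}

\begin{corollary}\label{cor:primepower}
Let $n$ be a prime power. The Foulkes characters of $S_n$ with at most $\sqrt n$ blocks form a chain under $\le$, increasing with the number of blocks. Conjecture~\ref{conj:V} holds for $S_n$ if and only if Foulkes' Conjecture holds for $S_n$.
\end{corollary}

\begin{proof}
If $n=ab=cd$ and $a\le c\le d$ then $a$ divides $c$, so Theorem~\ref{thm:main}(i) applies. This proves the first claim. The second follows from the discussion after Conjecture~\ref{conj:V}.
\end{proof}

\subsection{Refinement matrices and orbits}
Let $\Omega^{(b^a)}$ denote the set of set partitions of $\{1,\ldots,ab\}$ into $a$ blocks of size $b$. The next two corollaries are analogues for set partitions of Gottlieb's theorem \cite{Gottlieb} on inclusion matrices of subsets, and of the theorem of Livingstone and Wagner \cite{LW} on orbits on subsets.

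\begin{corollary}\label{cor:matrix}
Let $a$, $k$, $d\in\N$ satisfy $d\ge\min(ka-2,a^2)$. Let $R$ be the matrix with rows labelled by $\Omega^{((kd)^a)}$ and columns labelled by $\Omega^{(d^{ka})}$, whose entry in position $(P,Q)$ is $1$ if $Q$ refines $P$, and $0$ otherwise. Then the rows of $R$ are linearly independent over $\C$.
\end{corollary}

\begin{proof}
Let $n=kad$ and let $E$ have basis $x_1,\ldots,x_n$. For $B\subseteq\{1,\ldots,n\}$, let $z_B$ be the linear function on $A_{|B|}$ giving the coefficient of $\prod_{i\in B}x_i$. For a set partition $P$ into blocks of equal size, let $z_P=\prod_{B\in P}z_B$. The monomials $z_P$ for $P\in\Omega^{((kd)^a)}$ are linearly independent elements of $\cP_a(A_{kd})$.

If $|B|=kd$ and $f\in A_d$ then $z_B(f^k)=k!\sum_Q z_Q(f)$, where the sum is over the set partitions $Q$ of $B$ into $k$ blocks of size $d$. Multiplying over the blocks of $P$ gives
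\[ \theta z_P=(k!)^a\sum_{Q\in\Omega^{(d^{ka})}}R_{PQ}\,z_Q. \]
By Sections~\ref{sec:power} and~\ref{sec:product}, $\theta$ is injective. The result follows.
\end{proof}

\begin{corollary}\label{cor:orbits}
Let $a$, $b$, $c$, $d$ satisfy the hypotheses of Theorem~\ref{thm:main} or Theorem~\ref{thm:square}. Then every subgroup $G$ of $S_{ab}$ has at least as many orbits on $\Omega^{(d^c)}$ as it has on $\Omega^{(b^a)}$.
\end{corollary}

\begin{proof}
The difference between the two numbers of orbits is the multiplicity of the trivial character in the restriction of $\phi^{(d^c)}-\phi^{(b^a)}$ to $G$.
\end{proof}

\subsection{Equations for powers of forms}\label{subsec:equations}
We end with the geometric form of our results.

\begin{corollary}\label{cor:equations}
Let $k\ge2$ and $d\in\N$. Let $\ell$ be the least degree of a non-zero homogeneous polynomial on $A_{kd}$ that vanishes on all $k$th powers. Then, whatever the dimension of $E$,
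\[ \max\Bigl(\frac{d+2}{k},\sqrt d\Bigr)<\ell\le d+1. \]
\end{corollary}

\begin{proof}
The two lower bounds follow from Propositions~\ref{prop:power} and~\ref{prop:product}. For binary forms, Hilbert found equations of degree $d+1$ (see \cite[\S1]{RSWY}). Composing one of these with the map induced by a surjection $E\to\C^2$ gives the upper bound.
\end{proof}

By Theorem~\ref{thm:RSWY}, $\ell=d+1$ when $\dim E=2$. If this equality held for every $E$, then Conjecture~\ref{conj:V} would hold whenever $a$ divides $c$, and so Foulkes' Conjecture would hold whenever $a$ divides $b$. For squares, Corollary~\ref{cor:equations} comes within a factor of two of it.

This factor cannot be removed by improving the inequality in Lemma~\ref{lemma:cancel}. When $\dim E=2$, the dimension of the domain of \eqref{eq:onto}, divided by the dimension of its codomain, is
\[ \frac{(e+1)(d+N+1)}{(N+1)(d+e+1)}, \]
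and this is less than $1$ whenever $N>e$. To go further by this method one would have to use the fact that $T'(f^k;u)$ is a polynomial in $f^k$, and not merely a polynomial of degree $k(a-1)$ in $f$.

\end{document}
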